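\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Oscillation stability of Urysohn spaces]{A short proof that bounded uncountable Urysohn spaces are oscillation stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sauer proved that every bounded, uncountable, separable, complete, homogeneous, universal metric space is oscillation stable. His proof is a reduction to his earlier theorem that Urysohn spaces with finitely many distances are indivisible. We give one short, self-contained proof of both theorems. Points are coded by finite words of distances, and copies of the space are obtained by raising the small letters of a word to a threshold. No Ramsey-type theorem is assumed.
\end{abstract}

\maketitle

\section{Introduction}

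Let $(U,d)$ be a nonempty metric space, with distance set $R=\{d(x,y):x,y\in U\}$. It is \emph{homogeneous} if every isometry between finite subsets extends to an isometry of $U$ onto $U$. It is \emph{universal} if every finite metric space with distances in $R$ embeds isometrically in $U$. A \emph{Urysohn space} is a separable, complete, homogeneous, universal metric space. A \emph{copy} of $U$ is a subspace of $U$ isometric to $U$. The space is \emph{oscillation stable} if for every bounded uniformly continuous $f\colon U\to\mathbb R$ and every $\eta>0$ there is a copy $U'$ with $\sup_{x,y\in U'}|f(x)-f(y)|<\eta$.

\begin{theorem}[Sauer \cite{Sosc,Sfin}]
Let $U$ be a bounded Urysohn space with distance set $R$.
\begin{enumerate}
\item[(a)] Suppose that $0$ is a limit point of $R$. For every finite colouring of $U$ and every $\varepsilon>0$, some copy of $U$ lies in the open $\varepsilon$-neighbourhood of one colour class.
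\item[(b)] Suppose that $R$ is finite. For every finite colouring of $U$, some copy of $U$ lies in one colour class.
\end{enumerate}
In both cases $U$ is oscillation stable. In particular, every bounded uncountable Urysohn space is oscillation stable.
\end{theorem}

\subsection*{Previous proofs}
For the Urysohn sphere, where $R=[0,1]$, Lopez-Abad and Nguyen Van Th\'e \cite{LN} reduced (a) to the cases $R=\{0,1,\dots,m\}$ of (b). Nguyen Van Th\'e and Sauer \cite{NS} then proved these cases. Bice, de Rancourt, Hubi\v cka and Kone\v cn\'y \cite{BRHK} gave a shorter proof for the sphere, the simplest we know of. It relies on the Carlson--Simpson dual Ramsey theorem for Borel colourings.

In general $R$ can have gaps, and can even be a Cantor set. For the full theorem we know only of Sauer's proof \cite{Sosc}, which has five ingredients:
\begin{enumerate}
\item[(i)] the classification of distance sets by the 4-values condition \cite{DLPS,Sdist};
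\item[(ii)] approximation of $R$ by finite subsets that again satisfy this condition;
\item[(iii)] a theory of metric completions of graphs with edge labels in $R$;
\item[(iv)] a tree construction, extending that of \cite{LN}, which reduces (a) to (b);
\item[(v)] part (b), which is the main theorem of the separate paper \cite{Sfin}.
\end{enumerate}

\subsection*{What is new}
The theorem is Sauer's, and our contribution is the proof. It uses only the easy direction of (i), which we reprove as Lemma~\ref{l:R}. Ingredients (ii)--(iv) disappear, and (v) becomes a conclusion instead of an input. Compared with \cite{BRHK}, the proof covers all the distance sets in the theorem, and it replaces the Carlson--Simpson theorem by a pigeonhole principle for finite words that is proved here in under a page.

The new step is Lemma~\ref{l:copy}. It says that \emph{any} sequence of words containing the letter $0$ produces a copy of a dense subset of $U$, by means of the substitutions $t\mapsto\max(t,s)$. Every subset of $R$ is closed under $\max$. Gaps in $R$ are therefore irrelevant, and $R$ can be approximated by an arbitrary finite net containing $0$.

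The other two tools have known sources. The pseudometric of Lemma~\ref{l:metric} is a version, for finite words and general $R$, of the one in \cite[Section~4]{BRHK}; the coding of such spaces by words goes back to \cite{H,BCH}. Lemma~\ref{l:words} is a special case of Solecki's results on Ramsey monoids \cite{Sol}. We prove it by the Galvin--Glazer method (see \cite{HS}), using a chain of idempotents as in Gowers \cite{G}. None of these results is assumed below. We use only elementary topology and the compactness of the space of ultrafilters on a set.

\section{The distance set}

From now on $U$ is a bounded Urysohn space whose distance set $R$ is finite or has $0$ as a limit point. We use the usual extension property.
\begin{enumerate}
\item[(E)] \emph{Let $X$ be a finite or countable pseudometric space with distances in $R$. Every distance-preserving map from a finite, possibly empty, set $F\subseteq X$ into $U$ extends to a distance-preserving map $X\to U$.}
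\end{enumerate}
To see this, identify points at distance $0$ and add one point $x$ at a time. Universality gives an embedding of $F\cup\{x\}$, and homogeneity lets us move it so that it agrees with the given map on $F$.

\begin{lemma}\label{l:R}
The set $R$ is compact, and the operation $a\oplus b=\max\{r\in R:r\le a+b\}$ on $R$ is associative.
\end{lemma}

\begin{proof}
For compactness we may assume that $0$ is a limit point of $R$. Let $r>0$ lie in the closure of $R$. Choose a decreasing sequence $\delta_n\in R$ with $0<\delta_n\le 2^{-n}r$, and choose $r_n\in R$ with $|r_n-r|\le\delta_n/2$. Then $|r_n-r_{n+1}|\le\delta_n\le r_n+r_{n+1}$. By (E) we can successively choose $z,z_0,z_1,\ldots\in U$ with $d(z,z_n)=r_n$ and $d(z_n,z_{n+1})=\delta_n$. The sequence $(z_n)$ is Cauchy, and its limit is at distance $r$ from $z$. So $R$ is closed, and hence compact.

Thus $\oplus$ is well defined. It is commutative and monotone, $\max(a,b)\le a\oplus b\le a+b$, and
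\begin{equation}\label{e:plus}
c\le a+b\iff c\le a\oplus b\qquad(a,b,c\in R).
\end{equation}
Given $a,b,c\in R$, use (E) to find $x,y,z\in U$ with $d(x,y)=a$, $d(y,z)=b$ and $d(x,z)=a\oplus b$. Use it again, over $\{x,z\}$, to find $z'$ with $d(z,z')=c$ and $d(x,z')=(a\oplus b)\oplus c$. By the triangle inequality and \eqref{e:plus},
\[
(a\oplus b)\oplus c=d(x,z')\le a\oplus d(y,z')\le a\oplus(b\oplus c).
\]
Exchanging $a$ and $c$ gives the reverse inequality.
\end{proof}

\section{Words as points}

A \emph{word} is a finite sequence $u=u(1)\cdots u(\ell)$ of letters from $R$. A \emph{$0$-word} is a word in which the letter $0$ occurs. One may think of a word as listing the distances from a point to a sequence of landmarks. Each position $j$ then suggests the lower bound $|u(j)-v(j)|$ and the upper bound $u(j)\oplus v(j)$ for the distance between $u$ and $v$. These bounds may conflict, and the next definition gives priority to the earlier positions.

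Let $u,v$ be $0$-words and let $r\in R$. A position $i$ present in both words is an \emph{$r$-link} of $u$ and $v$ if
\[
u(i)\oplus v(i)\le r\qquad\text{and}\qquad |u(j)-v(j)|\le r\quad\text{for all } j\le i.
\]
Let $\rho(u,v)$ be the least $r\in R$ for which $u$ and $v$ have an $r$-link. It exists because the first position is a $(\max R)$-link, there are finitely many positions, and $R$ is compact.

\begin{lemma}\label{l:metric}
The function $\rho$ is a pseudometric on the set of $0$-words, with values in $R$.
\end{lemma}

\begin{proof}
Symmetry is clear. A position where $u$ has the letter $0$ is a $0$-link of $u$ with itself, so $\rho(u,u)=0$. Let $i$ be an $a$-link of $u,v$ and let $k$ be a $b$-link of $v,w$. By symmetry assume $i\le k$. For $j\le i$, \eqref{e:plus} and associativity give
\[
u(j)\le v(j)\oplus a\le w(j)\oplus(a\oplus b),\qquad
w(j)\le v(j)\oplus b\le u(j)\oplus(a\oplus b),
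\]
so $|u(j)-w(j)|\le a\oplus b$. Also $u(i)\oplus w(i)\le u(i)\oplus v(i)\oplus b\le a\oplus b$. Hence $i$ is an $(a\oplus b)$-link of $u,w$, and $\rho(u,w)\le a+b$.
\end{proof}

For a word $w$ and $s\in R$, let $w^s$ be the word obtained from $w$ by replacing each letter $t$ by $\max(t,s)$. It has the same length as $w$, and $w^0=w$. Superscripts on words always have this meaning, and juxtaposition denotes concatenation.

\begin{lemma}\label{l:copy}
Let $x_0,x_1,\ldots\in U$, and let $w_0,w_1,\dots$ be any $0$-words. Then the $0$-words
\begin{equation}\label{e:y}
y_n=w_0^{d(x_0,x_n)}\,w_1^{d(x_1,x_n)}\cdots w_{n-1}^{d(x_{n-1},x_n)}\,w_n
\end{equation}
satisfy $\rho(y_m,y_n)=d(x_m,x_n)$ for all $m,n$.
\end{lemma}

\begin{proof}
Note that the last block of $y_n$ is $w_n=w_n^{d(x_n,x_n)}$. Let $m\le n$ and $r=d(x_m,x_n)$. A position common to $y_m$ and $y_n$ comes from a letter $t$ of some $w_k$ with $k\le m$. The letters of $y_m$ and $y_n$ at this position are
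\[
a=\max(t,d(x_k,x_m))\qquad\text{and}\qquad b=\max(t,d(x_k,x_n)).
\]
The triangle inequality in $U$ and \eqref{e:plus} give $|a-b|\le r\le a\oplus b$. Since the second inequality holds at every common position, $\rho(y_m,y_n)\ge r$. Now take a position with $k=m$ and $t=0$. There $a\oplus b=0\oplus r=r$. Since the first inequality holds at every common position, this position is an $r$-link. So $\rho(y_m,y_n)\le r$.
\end{proof}

\section{Colouring words}

\begin{lemma}\label{l:words}
Let $S\subseteq R$ be finite with $0\in S$. For every finite colouring of the $0$-words over $S$, there are $0$-words $w_0,w_1,\dots$ over $S$ such that all the words
\begin{equation}\label{e:mono}
w_0^{s_0}\,w_1^{s_1}\cdots w_{n-1}^{s_{n-1}}\,w_n\qquad(n\ge0,\ \ s_0,\dots,s_{n-1}\in S)
\end{equation}
have the same colour.
\end{lemma}

\begin{proof}
Let $W$ be the semigroup of nonempty words over $S$. For $a\in S$, let $W_a$ be the subsemigroup of words whose least letter is $a$. Let $\beta W$ be the compact Hausdorff space of ultrafilters on $W$, with basic clopen sets $\{p:A\in p\}$ for $A\subseteq W$. For $p,q\in\beta W$ and $s\in S$, define ultrafilters $pq$ and $p^s$ by
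\[
A\in pq\iff\{u:\{v:uv\in A\}\in q\}\in p,\qquad\quad
A\in p^s\iff\{w:w^s\in A\}\in p.
\]
Directly from these definitions, the product is associative, the maps $p\mapsto pq$ and $p\mapsto p^s$ are continuous, $(pq)^s=p^sq^s$, and $(p^s)^t=p^{\max(s,t)}$. Moreover, if $W_a\in p$, then $p^s=p$ for all $s\le a$.

Every nonempty closed subsemigroup of $\beta W$ contains an idempotent. This is the Ellis--Numakura lemma, and we recall its proof. By compactness and Zorn's lemma, pass to a minimal nonempty closed subsemigroup $M$, and let $e\in M$. Then $Me$ is a closed subsemigroup of $M$, so $Me=M$. Hence the closed subsemigroup $\{p\in M:pe=e\}$ is nonempty. It therefore equals $M$, and so $ee=e$.

\medskip
\noindent\emph{Step 1. For each $a\in S$ there is $p\in\beta W$ such that $W_a\in p$ and $p^sp=p$ for all $s\in S$.}

We use downward induction on $a$. For $a=\max S$, take any idempotent in $\{p:W_a\in p\}$. Otherwise let $b$ be the next larger element of $S$, and let $q$ be the ultrafilter already found for $b$. Then $q^b=q$, and so $qq=q$. It follows that
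\[
K=\{p\in\beta W: W_a\in p\text{ and }p^b=q\}
\]
is a closed subsemigroup. It is nonempty, since it contains the image of $q$ under the map that replaces every letter $b$ by $a$. Since $W_aW_b$ and $W_bW_a$ are contained in $W_a$, we also have $Kq\subseteq K$ and $qK\subseteq K$.

Thus $Kq$ is a nonempty closed subsemigroup of $K$. Let $e\in Kq$ be an idempotent, and note that $eq=e$. Put $p=qe\in K$. For $s\le a$ we have
\[
p^sp=pp=q(eq)e=qee=p.
\]
For $s\ge b$ we have $p^s=(p^b)^s=q^s$, and so $p^sp=(q^sq)e=qe=p$.

\medskip
\noindent\emph{Step 2. Choice of the words.}

Take $p$ from Step 1 with $a=0$. Since $W_0\in p$, some colour class $A\subseteq W_0$ belongs to $p$. Call a possibly empty word $u$ over $S$ \emph{good} if $\{w:uw\in A\}\in p$. The empty word is good. If $u$ is good and $s\in S$, then $\{w:uw\in A\}\in p^sp$, which says precisely that
\[
\{w: uw^s\text{ is good}\}\in p.
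\]
Suppose that $w_0,\dots,w_{n-1}$ have been chosen so that the finitely many words $u=w_0^{s_0}\cdots w_{n-1}^{s_{n-1}}$, with $s_i\in S$, are all good. A finite intersection of members of $p$ is nonempty. So we can choose $w_n\in W_0$ such that, for all these $u$ and all $s\in S$, the word $uw_n$ lies in $A$ and the word $uw_n^s$ is good. The recursion continues, and all the words \eqref{e:mono} lie in $A$.
\end{proof}

\section{Proof of the theorem}

Fix a finite colouring of $U$. In case (a), choose $\delta\in R$ with $0<\delta<\varepsilon$. In case (b), put $\delta=0$. In either case there is a finite set $S\subseteq R$, containing $0$, such that every element of $R$ differs by at most $\delta$ from an element of $S$.

Let $(x_n)$ be a dense sequence in $U$, and let $D=S\cup\{d(x_m,x_n):m,n\ge0\}$. The set $X$ of $0$-words over $D$ is countable. By Lemma~\ref{l:metric} and (E), there is a distance-preserving map $\varphi\colon(X,\rho)\to U$. Give each $0$-word $w$ over $S$ the colour of $\varphi(w)$. Lemma~\ref{l:words} yields $0$-words $w_0,w_1,\dots$ over $S$ and a colour class $C\subseteq U$ such that $\varphi$ maps every word \eqref{e:mono} into $C$.

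Define $y_n\in X$ by \eqref{e:y}. By Lemma~\ref{l:copy}, the assignment $x_n\mapsto\varphi(y_n)$ preserves distances. Since $U$ is complete, it extends to an isometric embedding $g\colon U\to U$.

In \eqref{e:y}, replace each superscript $d(x_k,x_n)$ with $k<n$ by an element of $S$ that differs from it by at most $\delta$. The resulting word $y_n'$ has the form \eqref{e:mono}, so $\varphi(y'_n)\in C$. The words $y_n$ and $y_n'$ have the same length and differ by at most $\delta$ at each position. Both end in $w_n$, so at some position both have the letter $0$. That position is a $\delta$-link. Hence
\[
d(g(x_n),C)\le\rho(y_n,y_n')\le\delta .
\]
By density, $d(g(x),C)\le\delta$ for every $x\in U$. This proves (a), since $\delta<\varepsilon$. It also proves (b), since there $\delta=0$ and $U$ is discrete.

For oscillation stability, let $f\colon U\to\mathbb R$ be bounded and uniformly continuous, and let $\eta>0$. Choose $\varepsilon>0$ such that $d(x,y)<\varepsilon$ implies $|f(x)-f(y)|\le\eta/4$. Partition the range of $f$ into finitely many sets of diameter at most $\eta/4$, and colour $U$ by their preimages. On a copy of $U$ that lies in the $\varepsilon$-neighbourhood of one colour class, any two values of $f$ differ by at most $3\eta/4<\eta$.

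Finally, if $0$ is not a limit point of the distance set of a separable metric space, then the space is discrete and hence countable. So every bounded uncountable Urysohn space falls under case (a). \qed

\end{document}
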